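\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\set}[1]{\left\{ #1 \right\}}

\begin{document}

\title[Record eigenvalues and P\'olya's conjecture]
{Record eigenvalues, unions of scaled copies and P\'olya's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Freitas, Lagac\'e and Payette proved a trichotomy which relates P\'olya's conjecture for a Euclidean domain $\Omega$ to the optimisation of Laplace eigenvalues among disjoint unions of scaled copies of $\Omega$. We give a short proof of their theorem, for both Dirichlet and Neumann boundary conditions. It rests on the observation that $\Omega$ is itself optimal whenever its normalised eigenvalues set a record. Neither the existence nor the structure of optimisers is needed, and the only external input is Weyl's law. The same counting argument recovers their characterisation of the strong P\'olya conjecture, in a sharper form.
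\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Weyl's law and P\'olya's conjecture}

Fix $d \ge 2$ and a bounded, connected, open set $\Omega \subset \R^d$, scaled so that $\abs\Omega = 1$. We list its Dirichlet and Neumann Laplace eigenvalues, with multiplicity, as
\[
 0 < \lambda_1(\Omega) \le \lambda_2(\Omega) \le \dotsb
 \qquad\text{and}\qquad
 0 = \mu_0(\Omega) < \mu_1(\Omega) \le \dotsb.
\]
In every statement about Neumann eigenvalues, $\partial\Omega$ is taken to be Lipschitz. For $k \in \N = \set{1,2,\dotsc}$, put
\[
 a_k = \frac{\lambda_k(\Omega)^{d/2}}{k}, \qquad
 b_k = \frac{\mu_k(\Omega)^{d/2}}{k}, \qquad
 W = \frac{(2\pi)^d}{\omega_d},
\]
with $\omega_d$ the volume of the unit ball. Under these hypotheses Weyl's law \cite[Corollaries 3.17 and 3.21]{FLW} states that
\begin{equation}\label{eq:weyl}
 \lim_{k\to\infty} a_k = W \qquad\text{and}\qquad \lim_{k\to\infty} b_k = W.
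\end{equation}
P\'olya's conjecture for an open set $\Upsilon$ asserts that, for all $k \in \N$,
\begin{equation}\label{eq:polya}
 \abs\Upsilon \mu_k(\Upsilon)^{d/2} \le Wk \le \abs\Upsilon \lambda_k(\Upsilon)^{d/2}.
\end{equation}
The \emph{strong} P\'olya conjecture asks for strict inequalities.

The conjecture holds for tiling domains, by work of P\'olya \cite{P} and Kellner \cite{Ke}. For general domains, Berezin \cite{B}, Li and Yau \cite{LY} and Kr\"oger \cite{Kr} obtained \eqref{eq:polya} up to dimensional factors. More recent work treats balls \cite{FLPS,FLPS2,Li} and the Dirichlet problem on simply connected planar domains \cite{TW}. Colbois and El Soufi \cite{CE} reformulated the conjecture in terms of the asymptotics of the eigenvalues optimised over all domains of unit volume. Freitas, Lagac\'e and Payette \cite{FLP} then adapted this point of view to one domain at a time, by means of the following family.

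\subsection{The family generated by a domain}

We write $r\Omega$ for any set congruent to the dilate of $\Omega$ by the factor $r>0$.

\begin{defi}[\cite{FLP}]
The family $\CR = \CR(\Omega)$ with \emph{generator} $\Omega$ consists of all finite or countable disjoint unions $\Upsilon = \bigsqcup_i r_i\Omega$ with $0 < \abs\Upsilon = \sum_i r_i^d < \infty$. Its optimal eigenvalues are
\[
 \lambda_k^*(\CR) = \inf_{\Upsilon \in \CR,\ \abs\Upsilon \le 1} \lambda_k(\Upsilon),
 \qquad
 \mu_k^*(\CR) = \sup_{\Upsilon \in \CR,\ \abs\Upsilon \ge 1} \mu_k(\Upsilon).
\]
An admissible set which attains one of these values is said to \emph{realise} it.
\end{defi}

The eigenvalues of $\Upsilon$ are obtained by merging those of its components, that is, the numbers $r_i^{-2}\lambda_j(\Omega)$ or $r_i^{-2}\mu_j(\Omega)$. If there are infinitely many components, then $r_i \to 0$, so the Dirichlet spectrum is still discrete, while $\mu_k(\Upsilon) = 0$ for all $k$. We set
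\[
 a_k^* = \frac{\lambda_k^*(\CR)^{d/2}}{k}, \qquad b_k^* = \frac{\mu_k^*(\CR)^{d/2}}{k}.
\]
Since \eqref{eq:polya} is scale invariant, P\'olya's conjecture holds in $\CR$ exactly when $a_k^* \ge W$ for all $k$ in the Dirichlet case, and $b_k^* \le W$ for all $k$ in the Neumann case.

\subsection{The trichotomy}

Our purpose is to give a simple proof of the main theorem of Freitas, Lagac\'e and Payette.

\begin{thm}[{\cite[Theorem 1.3]{FLP}}]\label{thm:tri}
For Dirichlet eigenvalues, exactly one of the following occurs.
\begin{enumerate}
 \item $\Omega$ realises $\lambda_k^*(\CR)$ for infinitely many $k$, and P\'olya's conjecture holds in $\CR$.
 \item $\Omega$ realises $\lambda_k^*(\CR)$ for only finitely many $k$, P\'olya's conjecture holds in $\CR$, and $a_k^* = W$ for infinitely many $k$.
 \item $\Omega$ realises $\lambda_k^*(\CR)$ for only finitely many $k$, P\'olya's conjecture fails in $\CR$, and $a_k^* = \inf_j a_j^*$ for infinitely many $k$.
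\end{enumerate}
The same is true for Neumann eigenvalues, with $\mu_k^*(\CR)$, $b_k^*$ and $\sup_j b_j^*$ in place of $\lambda_k^*(\CR)$, $a_k^*$ and $\inf_j a_j^*$.
\end{thm}

The change from infimum to supremum in the Neumann case is implicit in the original statement; see \cite[Corollary 2.5]{FLP}.

The method also applies when $\Omega$ satisfies a two-term Weyl law. In our notation such a law gives, for some $A>0$,
\begin{equation}\label{eq:twoterm}
 a_k - W \sim A k^{-1/d} \quad\text{(Dirichlet)},
 \qquad
 W - b_k \sim A k^{-1/d} \quad\text{(Neumann)}.
\end{equation}

\begin{thm}\label{thm:zeroone}
Fix either boundary condition and assume the corresponding part of \eqref{eq:twoterm}. For each $k$, let $\Omega_k^* \in \CR$ realise the $k$-th optimal eigenvalue, and let $\rho_k$ be the largest scale factor among its components. If the strong P\'olya conjecture for this boundary condition holds in $\CR$, then $\rho_k \to 1$. Otherwise, $\rho_k \to 0$.
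\end{thm}

This contains \cite[Theorem 1.4]{FLP}, according to which the strong conjecture is equivalent to $\rho_k \to 1$, and also to $\rho_k \to 1$ along a subsequence. Theorem \ref{thm:zeroone} is a by-product and plays no part in the proof of Theorem \ref{thm:tri}.

\subsection{Comparison with earlier arguments}

The only earlier proof of Theorem \ref{thm:tri} that we know of is the original one, which has three preparatory stages. Optimisers are shown to exist by compactness \cite[Lemmas 2.1 and 2.2]{FLP}. The sub- and superadditivity results of \cite{CE} are transferred to $\CR$ and combined with Fekete's lemma \cite[Lemmas 2.3 and 2.4, Corollary 2.5]{FLP}. Finally, every optimiser is decomposed into optimisers of lower rank \cite[Lemmas 2.6 and 2.7]{FLP}, following Wolf and Keller \cite{WK} and Poliquin and Roy-Fortin \cite{PRF}. This decomposition is what produces ranks at which the generator is optimal.

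We read such ranks directly from the spectrum of $\Omega$:
\[
 \text{if } a_k = \min_{j \le k} a_j, \text{ then $\Omega$ realises $\lambda_k^*(\CR)$.}
\]
A sequence with only finitely many such records attains its infimum, and this accounts for cases (2) and (3). The three stages above are thereby replaced with one two-sided estimate for each boundary condition, proved in Section \ref{sec:bounds} by counting eigenvalues. The theorems are deduced in Section~\ref{sec:tri}.

Both sides of the estimate have familiar origins. One side refines the fact that P\'olya-type bounds pass to disjoint unions, used in \cite[Lemma 3.2]{FLP} and by Frank and Larson \cite[proof of Proposition 4.1]{FL}. The weighted average behind it appears for optimisers, after the Wolf--Keller decomposition, in \cite[proof of Proposition 3.5]{FLP}. The other side tests with many equal copies of $\Omega$. This idea goes back to \cite{P} and is also used in \cite{FLP,FL}, and the accompanying rounding is the one from the usual proof of Fekete's lemma. The division into cases is that of \cite{FLP}. What we add is to average over the components of an \emph{arbitrary} competitor, noting that only ranks up to $k$ occur, and to draw the record criterion from this.

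\section{Two-sided bounds for the optimal eigenvalues}\label{sec:bounds}

Let $\Omega^{(n)} \in \CR$ be the disjoint union of $n$ copies of $n^{-1/d}\Omega$. It has volume $1$.

\begin{lem}\label{lem:dir}
For all integers $1 \le p \le k$,
\begin{equation}\label{eq:dir}
 \min_{1 \le j \le k} a_j \;\le\; a_k^* \;\le\; \frac pk \left\lceil \frac kp \right\rceil a_p.
\end{equation}
\end{lem}

\begin{proof}
Let $\Upsilon = \bigsqcup_i r_i\Omega$ with $\sum_i r_i^d \le 1$. Say that $j_i$ of the eigenvalues $\lambda_1(\Upsilon),\dotsc,\lambda_k(\Upsilon)$ come from the $i$-th component, ties being broken arbitrarily, so that $\sum_i j_i = k$. If $j_i \ge 1$, then $\lambda_k(\Upsilon) \ge \lambda_{j_i}(r_i\Omega)$, that is,
\begin{equation}\label{eq:compdir}
 r_i^d\, \lambda_k(\Upsilon)^{d/2} \ge j_i\, a_{j_i}.
\end{equation}
Summing over these $i$ gives $\lambda_k(\Upsilon)^{d/2} \ge k \min_{j \le k} a_j$, which proves the lower bound.

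For $n = \lceil k/p \rceil$, the set $\Omega^{(n)}$ has at least $np \ge k$ eigenvalues not exceeding $n^{2/d}\lambda_p(\Omega)$. Hence $k a_k^* \le \lambda_k(\Omega^{(n)})^{d/2} \le np\, a_p$.
\end{proof}

\begin{lem}\label{lem:neu}
For all integers $1 \le p \le k$,
\begin{equation}\label{eq:neu}
 \max_{1 \le j \le k} b_j \;\ge\; b_k^* \;\ge\; \frac pk \left\lfloor \frac kp \right\rfloor b_p.
\end{equation}
\end{lem}

\begin{proof}
Let $\Upsilon = \bigsqcup_i r_i\Omega \in \CR$ with $\sum_i r_i^d \ge 1$. For the upper bound we may assume that $\mu_k(\Upsilon) > 0$. Say that $j_i$ of the eigenvalues $\mu_0(\Upsilon),\dotsc,\mu_{k-1}(\Upsilon)$ come from the $i$-th component, so that $\sum_i j_i = k$. This list contains every eigenvalue strictly below $\mu_k(\Upsilon)$, including the zero eigenvalue of each component. Thus $j_i \ge 1$ and $\mu_k(\Upsilon) \le \mu_{j_i}(r_i\Omega)$ for every $i$, that is,
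\begin{equation}\label{eq:compneu}
 r_i^d\, \mu_k(\Upsilon)^{d/2} \le j_i\, b_{j_i}.
\end{equation}
Summing over $i$ gives $\mu_k(\Upsilon)^{d/2} \le k \max_{j \le k} b_j$, which proves the upper bound.

For $n = \lfloor k/p \rfloor$, the set $\Omega^{(n)}$ has at most $np \le k$ eigenvalues strictly below $n^{2/d}\mu_p(\Omega)$. Hence $k b_k^* \ge \mu_k(\Omega^{(n)})^{d/2} \ge np\, b_p$.
\end{proof}

\section{Records and the trichotomy}\label{sec:tri}

\begin{proof}[Proof of Theorem \ref{thm:tri} for Dirichlet eigenvalues]
Let $J = \set{k : a_k^* = a_k}$ be the set of ranks at which $\Omega$ realises $\lambda_k^*(\CR)$, and let $L = \inf_j a_j$. Taking $p = k$ in \eqref{eq:dir} gives
\begin{equation}\label{eq:record}
 L \le \min_{j \le k} a_j \le a_k^* \le a_k,
\end{equation}
so that $\inf_k a_k^* = L$. By \eqref{eq:weyl} we have $L \le W$. Therefore P\'olya's conjecture holds in $\CR$ if and only if $L = W$.

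Suppose that $J$ is infinite. Fix $p$ and let $k \to \infty$ within $J$ in the upper bound of \eqref{eq:dir}. Since $a_k^* = a_k \to W$, we obtain $W \le a_p$. As $p$ is arbitrary, $L = W$, and we are in case (1).

Suppose that $J$ is finite. By \eqref{eq:record}, every $k$ with $a_k = \min_{j \le k} a_j$ lies in $J$. The running minimum $\min_{j\le k} a_j$ therefore drops only finitely many times, and $L = a_p$ for some $p$. For every multiple $k$ of $p$, \eqref{eq:dir} now gives $L \le a_k^* \le a_p = L$. We are in case (2) if $L = W$, and in case (3) if $L < W$. The three cases plainly exclude one another.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tri} for Neumann eigenvalues]
Let $J = \set{k : b_k^* = b_k}$ and $M = \sup_j b_j \ge W$. By \eqref{eq:neu},
\[
 M \ge \max_{j \le k} b_j \ge b_k^* \ge b_k.
\]
Thus $\sup_k b_k^* = M$, P\'olya's conjecture holds in $\CR$ if and only if $M = W$, and every $k$ with $b_k = \max_{j \le k} b_j$ lies in $J$.

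If $J$ is infinite, letting $k \to \infty$ within $J$ in \eqref{eq:neu} gives $W \ge b_p$ for all $p$, which is case (1). If $J$ is finite, then $M = b_p$ for some $p$, and \eqref{eq:neu} gives $b_k^* = M$ for every multiple $k$ of $p$. This is case (2) if $M = W$, and case (3) if $M > W$.
\end{proof}

The trichotomy is now proved. For Theorem \ref{thm:zeroone}, we apply \eqref{eq:compdir} and \eqref{eq:compneu} to $\Upsilon = \Omega_k^*$, which has volume $1$ by scaling. The numbers $r_i$ and $j_i$ then depend on $k$.

\begin{proof}[Proof of Theorem \ref{thm:zeroone} for Dirichlet eigenvalues]
Summing \eqref{eq:compdir} gives
\begin{equation}\label{eq:sum}
 \sum_{i \,:\, j_i \ge 1} j_i\, a_{j_i} \le k a_k^*.
\end{equation}

Assume that the strong conjecture holds. As $a_k^* \le a_k$, there is by \eqref{eq:sum} an index $i$ such that $j = j_i$ satisfies $1 \le j \le k$ and
\[
 0 < a_j - W \le a_k - W.
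\]
The right-hand side tends to $0$, which forces $j \to \infty$ as $k \to \infty$. Then \eqref{eq:twoterm} gives $(k/j)^{1/d} \le 1 + o(1)$, so $j/k \to 1$. By \eqref{eq:compdir}, $1 \ge \rho_k^d \ge j a_j/(k a_k) \to 1$.

Assume that the strong conjecture fails. Then some $a_m^*$ is at most $W$, and by \eqref{eq:dir} so is some $a_j$. In view of \eqref{eq:weyl}, the infimum $L = \inf_j a_j$ is attained, say $L = a_p \in (0,W]$. For $k \ge p$, \eqref{eq:dir} gives $k a_k^* \le (k+p)L$, so \eqref{eq:sum} yields
\[
 \sum_{i \,:\, j_i \ge 1} j_i\,(a_{j_i} - L) \le pL.
\]
Each term is nonnegative, and $j(a_j - L) \ge j(a_j - W) \to \infty$ by \eqref{eq:twoterm}. Hence all $j_i$ are smaller than an integer $C$ independent of $k$. Every component thus has fewer than $C$ eigenvalues strictly below $\lambda_k^*(\CR)$. It follows that $\rho_k^{-2}\lambda_C(\Omega) \ge \lambda_k^*(\CR) \ge (kL)^{2/d}$, and $\rho_k \to 0$.
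\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zeroone} for Neumann eigenvalues]
Since $\mu_k^*(\CR) \ge \mu_k(\Omega) > 0$, inequality \eqref{eq:compneu} applies, and it reads $k r_i^d\, b_k^* \le j_i\, b_{j_i}$.

Assume that the strong conjecture holds. As $\sum_i j_i = k = \sum_i k r_i^d$, there is an index $i$ with $j = j_i \le k r_i^d$. Then $b_j \ge b_k^* \ge b_k$, so $0 < W - b_j \le W - b_k$. As in the Dirichlet case this forces $j/k \to 1$, and $1 \ge \rho_k^d \ge j/k \to 1$.

Assume that the strong conjecture fails. By \eqref{eq:neu} and \eqref{eq:weyl}, $M = \sup_j b_j$ is attained, say $M = b_p \ge W$. For $k > p$, \eqref{eq:neu} gives $k b_k^* \ge (k-p)M$, so summing \eqref{eq:compneu} yields
\[
 \sum_i j_i\,(M - b_{j_i}) \le pM.
\]
The terms are nonnegative and $j(M - b_j) \ge j(W - b_j) \to \infty$, so all $j_i$ are bounded by a constant $C$ independent of $k$. Finally, \eqref{eq:compneu} gives $\rho_k^d \le CM/(k b_k^*) \le C/(k-p) \to 0$.
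\end{proof}

\end{document}
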